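# Global convergence of IRKA for symmetric systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** For state-space-symmetric systems, the iterative rational Krylov algorithm (IRKA) has been known to converge only locally, and only with one input and one output. We prove that it decreases the $\mathcal H_2$ error at every step and converges from every symmetric start. This holds for any number of inputs and also for bilinear systems. For almost every linear system and start, the limit is a strict local minimizer. With one input, the limit is the global minimizer whenever the condition number is below $17+12\sqrt2$, and this constant is sharp for every reduced order.

## 1. Introduction

IRKA [GAB] is the standard method for $\mathcal H_2$-optimal model reduction. It projects onto a rational Krylov space, replaces the shifts by the mirrored reduced poles, and repeats. Its extension to bilinear systems is BIRKA [BB12]. For general systems the iteration can fail to converge [BDG]. We settle the question of global convergence for symmetric systems, a class that includes RC networks and discretized diffusion equations.

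**Best previous results.**

- Flagg, Beattie and Gugercin [FBG] proved that, for symmetric single-input single-output (SISO) systems, fixed points that are local minimizers are *locally* attractive. In the SISO case saddle points repel [KLRV]. Beattie, Drmač and Gugercin [BDG] describe the limit behaviour as open apart from this local theorem. It is still the convergence result cited in 2026 [ADV].
- Mlinarić, Beattie, Drmač and Gugercin [MBDG] obtain a decreasing error by changing the algorithm to include a line search.
- Benner and Breiten [BB14] and Breiten and Ringh [BR] related the $\mathcal H_2$ error to the energy norm of the Lyapunov equation. The latter identified BIRKA of order one with alternating minimization.
- Baratchart and Wielonsky [BW] proved that a Markov function whose measure is supported in $[-\gamma,\gamma]$, with $\gamma\le(2-\sqrt3)^{1/2}\approx0.518$, has a unique $\mathcal H_2$ stationary point in each degree. This corresponds to condition number at most $5+2\sqrt6\approx9.9$.

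**What is new.** We prove monotone descent and global convergence without any step-size control (Theorems 1 and 2). We prove generic convergence to a local minimizer for any number of inputs (Theorem 3). We also replace the constant $0.518$ by the sharp value $1/\sqrt2$, which corresponds to condition number $17+12\sqrt2\approx33.97$ (Theorem 4 and Corollary 5).

**The idea.** In her analysis of Riccati solvers, Simoncini [S, §5.2], extending Beckermann [Be], expresses the Galerkin residual through a *semi-residual*. This is the residual of a Sylvester equation that couples the large matrix to the projected one, and she uses it to choose shifts. For the Lyapunov equation, that Sylvester equation is exactly the one IRKA solves. We show that each IRKA step lowers the squared error by the squared step length plus twice the energy of the new semi-residual.

## 2. Setting and results

All matrices are real. A *model* $G=(S,(M_j),T,C)$ of order $r$, with $m$ inputs and $m$ outputs, is
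$$\dot x=-Sx+\sum_jM_jxu_j+Tu,\qquad y=Cx,\qquad x\in\mathbb R^r .$$
It is *stable* if $X\mapsto SX+XS^T-\sum_jM_jXM_j^T$ has its spectrum in the open right half-plane. It is *linear* if all $M_j=0$, and then $G(s)=C(sI+S)^{-1}T$.

The $\mathcal H_2$ inner product is the $L^2$ inner product of the Volterra kernels (of the impulse responses, in the linear case). We identify models that have the same kernels. For stable $G,G'$,
$$\langle G,G'\rangle=\operatorname{tr}(CXC'^T),\qquad SX+XS'^T-\sum_jM_jXM_j'^T=TT'^T, \tag{1}$$
and the equation for $X$ is uniquely solvable. This is the standard Gramian formula [ZL, BB12] applied to the parallel connection of $G$ and $G'$. That connection is stable because stability is equivalent to mean-square stability of the associated Itô equation [D].

The full model $H=(A,(N_j),B,B^T)$ has order $n$. It is stable and **symmetric**: $A=A^T$ and $N_j=N_j^T$. Thus
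$$L(X)=AX+XA-\sum_jN_jXN_j$$
is self-adjoint and positive definite for the Frobenius inner product $\langle\cdot,\cdot\rangle_F$.

For $V$ with orthonormal columns, put $A_V=V^TAV$, $N_{j,V}=V^TN_jV$ and $B_V=V^TB$. The *Galerkin model* $H_V=(A_V,(N_{j,V}),B_V,B_V^T)$ is stable, because its operator is a compression of $L$.

**The iteration.** Given a stable $G$, solve
$$AZ+ZS^T-\sum_jN_jZM_j^T=BT^T. \tag{2}$$
Let $V$ be an orthonormal basis of $\operatorname{range}Z$, and set $G^+=H_V$. We study the sequence $H_{k+1}=H_k^+$, and write $H_k=H_{V_k}$ for $k\ge1$.

In the linear case with $S=\operatorname{diag}(s_i)$ and rows $t_i^T$ of $T$, the columns of $Z$ are $(A+s_iI)^{-1}Bt_i$. Complex data closed under conjugation give a real pair $(S,T)$ after a similarity.

IRKA and BIRKA also compute a left space. It equals the right space at every step if it does so initially, which we call a *symmetric start*. For IRKA it suffices to use the same left and right tangential directions, and in the SISO case every start is symmetric. So (2) is the usual algorithm. If $Z$ loses rank, we continue with the smaller space.

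Let $Z_V$ be the solution of (2) for $G=H_V$, and let $Y_V$ be the Gramian of $H_V$, that is, the matrix $X$ in (1) for $G=G'=H_V$. We call $V$ a *fixed point* if $\operatorname{range}Z_V=\operatorname{range}V$. Define
$$\mathcal S_VZ=L(ZV^T)V,\qquad R_V=\mathcal S_V(VY_V)-BB_V^T,\qquad d(V)^2=\langle R_V,\mathcal S_V^{-1}R_V\rangle_F .$$
The operator $\mathcal S_V$ is positive definite, and $\mathcal S_VZ_V=BB_V^T$. The matrix $R_V$ is the semi-residual, and $V^TR_V=0$. By uniqueness of $Y_V$, the space $V$ is a fixed point exactly when $Y_V$ is invertible and $Z_V=VY_V$. The last equation says $R_V=0$.

**Theorem 1 (descent).** *For every stable model $G$, symmetric or not, with $G^+=H_V$,*
$$\|H-G\|^2=\|H-G^+\|^2+\|G^+-G\|^2+2\,d(V)^2. \tag{3}$$
*In particular, a best approximation to $H$ among all stable models of order at most $r$ exists, and every best approximation is a Galerkin model.*

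**Theorem 2 (global convergence).**

(a) *For every stable $H_0$ we have $\sum_k\|H_{k+1}-H_k\|<\infty$. The limit is $H_W$ for a fixed point $W$, and it satisfies the first-order $\mathcal H_2$ optimality conditions.*

(b) *Suppose that the models are linear, that the initial pair $(S,T)$ is reachable of order $r$, and that*
$$\operatorname{rank}[B,AB,\dots,A^{r-1}B]=rm. \tag{R}$$
*Then all $H_k$ with $k\ge1$, and the limit, have McMillan degree exactly $r$. The projection spaces and the shifts converge.*

For $m=1$, (R) says only that $r\le\deg H$. So IRKA converges from any $r$ distinct shifts in the open right half-plane that are closed under conjugation.

**Theorem 3 (generic local optimality).** *Consider linear models, and let $n\ge(r+1)m$. For Lebesgue-almost every $(A,B)$ with $A=A^T>0$, and almost every stable initial pair of order $r$, IRKA converges at a linear rate to a strict local minimizer $H_*$. That is, every model $G\ne H_*$ whose matrices are close enough to those of $H_*$, symmetric or not, has a larger error.*

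**Theorem 4 (global optimality).** *Consider linear SISO models. Let $1\le r<\deg H$, let the poles of $H$ lie in $[-\lambda_+,-\lambda_-]$, and put*
$$\kappa=\lambda_+/\lambda_-,\qquad \gamma=(\sqrt\kappa-1)/(\sqrt\kappa+1).$$

(a) *If $\kappa<17+12\sqrt2$, equivalently $2\gamma^2<1$, the best approximation $H_*$ of degree at most $r$ is unique. IRKA converges to it from every stable reachable start of order $r$, and $\limsup\|H_k-H_*\|^{1/k}\le2\gamma^2$.*

(b) *For every $\kappa>17+12\sqrt2$ and every $r$, there is such an $H$ for which a nonempty open set of initial shifts leads to a limit that is not a best approximation.*

**Corollary 5.** *Let $f(z)=\int(z-y)^{-1}d\tilde\mu(y)$, where $\tilde\mu$ is a finite positive measure on $[-\gamma,\gamma]$ with more than $r$ points in its support. If $\gamma<1/\sqrt2$, real rational approximation of $f$ in $H^2(|z|>1)$ has at most one stationary point of exact degree $r$. For no $r$ can $1/\sqrt2$ be increased.*

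We make no claim about nonsymmetric systems, or about multi-input starts with different left and right spaces. Outside the hypotheses of Theorem 2(b), we do not exclude a limit of lower order than $H_0$.

## 3. Proof of Theorem 1

Write $\langle X,X'\rangle_L=\langle X,L(X')\rangle_F$ and $P=L^{-1}(BB^T)$. Transposition is an $L$-isometry and fixes $P$. Consider the spaces
$$\mathcal A_V=\{ZV^T\}\supset\mathcal B_V=\{VYV^T\},$$
where $Z$ and $Y$ are arbitrary. The equations for $Z_V$ and $Y_V$ say exactly that
$$X_V=Z_VV^T\quad\text{and}\quad P_V=VY_VV^T$$
are the $L$-orthogonal projections of $P$ onto $\mathcal A_V$ and $\mathcal B_V$. Since $\langle BB^T,X\rangle_F=\langle P,X\rangle_L$, formula (1) gives
$$\langle H,H_V\rangle=\|X_V\|_L^2,\qquad \|H_V\|^2=\|P_V\|_L^2. \tag{4}$$
Also $\mathcal S_V(VY_V-Z_V)=R_V$. By Pythagoras,
$$\langle H-H_V,H_V\rangle=\|X_V-P_V\|_L^2=d(V)^2. \tag{5}$$
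The nonnegativity in (5) is equivalent to the energy bound of [BB14, BR].

Now let $G^+=H_V$, and write the solution of (2) as $Z=V\hat Z$. Multiplying (2) by $V^T$ shows that $\hat Z$ solves the equation in (1) for the pair $H_V,G$. Therefore
$$\langle G^+,G\rangle=\operatorname{tr}(B^TV\hat ZC^T)=\langle H,G\rangle. \tag{6}$$
This is a form of the usual interpolation property. By (5) and (6), $\langle H-G^+,G^+-G\rangle=d(V)^2$. Expanding $\|(H-G^+)+(G^+-G)\|^2$ proves (3).

By (1), $H_V$ depends continuously on $V$. So $\|H-H_V\|$ attains a minimum over all $V$ with at most $r$ orthonormal columns. By (3), no stable $G$ of order at most $r$ does better, and equality forces $G=G^+$. ∎

Summing (3) along the iteration gives a fact that we use twice:

$(\star)$ *If the iteration started at $G$ converges to $H_*\ne G$, then $\|H-G\|>\|H-H_*\|$.*

## 4. Proof of Theorem 2

### Part (a)

The order is nonincreasing, so we may assume that it is constant and positive. Write $Z_k,X_k,P_k,d_k$ for the quantities attached to $V_k$, and put
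$$g_k=\|X_k\|_L^2,\qquad \varepsilon_k=\|X_{k+1}-X_k^T\|_L .$$

**Step 1: increments.** Since $\operatorname{range}Z_k=\operatorname{range}V_{k+1}$, we have $X_k^T\in\mathcal A_{V_{k+1}}$. Thus $\|P-X_k^T\|_L^2=\|P-X_{k+1}\|_L^2+\varepsilon_k^2$, which says
$$g_{k+1}-g_k=\varepsilon_k^2 .$$
So $g_k$ increases to a limit $g_\infty\le\|P\|_L^2$. By (4)–(6), $\|H_k\|^2=g_k-d_k^2$ and $\langle H_{k+1},H_k\rangle=g_k$. Hence
$$\varepsilon_k^2=\|H_{k+1}-H_k\|^2+d_k^2+d_{k+1}^2. \tag{7}$$
As $P_k$ is symmetric, it follows that
$$\|P_{k+1}-P_k\|_L\le d_{k+1}+\varepsilon_k+d_k\le3\varepsilon_k. \tag{8}$$

**Step 2: summability.** We use the Łojasiewicz method, as in [AMA]. For any $V$ of full column rank, define
$$g(V)=\max_Z\big(2\langle P,ZV^T\rangle_L-\|ZV^T\|_L^2\big).$$
This function is real analytic, and $g(V_k)=g_k$. Its derivative in a direction $E$ is
$$Dg(V_k)[E]=2\langle P-X_k,Z_kE^T\rangle_L=2\langle P-X_k^T,EZ_k^T\rangle_L=2\langle X_{k+1}-X_k^T,EZ_k^T\rangle_L .$$
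The last equality holds because $EZ_k^T\in\mathcal A_{V_{k+1}}$. The $Z_k$ are bounded, so $\|\nabla g(V_k)\|\le c_1\varepsilon_k$.

Łojasiewicz's inequality states that near any point $V'$ an analytic function satisfies $|g(V)-g(V')|^{1-\vartheta}\le c\|\nabla g(V)\|$, for some $c$ and some $\vartheta\in(0,\frac12]$. The accumulation points of $(V_k)$ form a compact set on which $g=g_\infty$. Cover this set by finitely many such neighbourhoods. With $\Delta_k=g_\infty-g_k$, we obtain $\Delta_k^{1-\vartheta}\le c_2\varepsilon_k$ for one $\vartheta$ and all large $k$.

If some $\Delta_k$ vanishes, so do all later $\varepsilon_k$. Otherwise concavity gives
$$\Delta_k^\vartheta-\Delta_{k+1}^\vartheta\ge\vartheta\Delta_k^{\vartheta-1}\varepsilon_k^2\ge(\vartheta/c_2)\,\varepsilon_k .$$
In both cases $\sum\varepsilon_k<\infty$. By (7) and (8), $\sum\|H_{k+1}-H_k\|<\infty$, and $P_k$ and $X_k$ converge to a common symmetric limit $P_\infty$.

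**Step 3: the limit.** Let $V_*$ be an accumulation point of $(V_k)$. By continuity, $\lim H_k=H_{V_*}$ and $X_{V_*}=P_{V_*}=P_\infty$. Let $W$ be an orthonormal basis of $\operatorname{range}P_\infty$. Then $H_W=H_{V_*}^+$, and
$$P_\infty\in\mathcal B_W\subset\mathcal A_W\subset\mathcal A_{V_*}.$$
Since $P_\infty$ is the projection of $P$ onto the largest of these spaces, $P_W=X_W=P_\infty$. So $W$ is a fixed point. By (4) and (6), the numbers $\|H_W\|^2$, $\|H_{V_*}\|^2$ and $\langle H_W,H_{V_*}\rangle$ all equal $\|P_\infty\|_L^2$. Hence $H_W=H_{V_*}$.

The gradient of $\|H-G\|^2$ with respect to the matrices of $G$ vanishes exactly when Wilson's conditions hold [Wi, ZL, BB12]:
$$C\hat P=B^TZ,\qquad \hat QT=Z'^TB,\qquad \hat Q\hat P=Z'^TZ,\qquad \hat QM_j\hat P=Z'^TN_jZ .$$
Here $\hat P,\hat Q$ are the two Gramians of $G$, and $Z'$ solves the equation dual to (2). For $G=H_W$ we have $\hat P=\hat Q=Y_W$ and $Z=Z'=WY_W$, so all four conditions hold. ∎

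### Part (b)

From now on all models are linear.

**Lemma 6.** *Assume (R). If $(S,T)$ is stable and reachable of order $r$, then $Z$ has rank $r$, and the new pair $(A_V,B_V)$ is reachable.*

*Proof.* Let $w(x)=\det(xI+S)$. For $u\in\mathbb R^r$ write
$$T^T(xI+S^T)^{-1}u=w(x)^{-1}\sum_{j<r}x^jp_j,\qquad p_j\in\mathbb R^m .$$
Diagonalizing $A$ in (2) gives
$$Zu=w(A)^{-1}\sum_{j<r}A^jBp_j. \tag{9}$$
If $Zu=0$, then all $p_j=0$ by (R), and $u=0$ by reachability.

Thus $Z=V\hat Z$ with $\hat Z$ invertible, and $A_V\hat Z+\hat ZS^T=B_VT^T$. Suppose $A_Vv=\theta v$ with $\theta>0$, and $v^TB_V=0$. Then $v^T\hat Z(\theta I+S^T)=0$, so $v=0$. The Hautus test gives reachability. ∎

So every $H_k$ with $k\geq1$ is reachable, and hence minimal by symmetry. It remains to exclude a loss of rank in the limit.

The space $\operatorname{range}Z$ is unchanged by a similarity $(S,T)\mapsto(USU^{-1},UT)$. Apply $U=Y_V^{-1/2}$ to a reachable Galerkin pair, and then triangularize orthogonally. The result lies in the set $\mathcal C$ of pairs such that

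- $S$ is upper triangular, with diagonal entries in $[\lambda_{\min}(A),\lambda_{\max}(A)]$, and
- $S+S^T=TT^T$.

This set is compact, because $\|T\|_F^2=2\operatorname{tr}S$ and $T$ determines $S$. Every pair in $\mathcal C$ is stable with Gramian $I$, and hence reachable.

By Lemma 6, the smallest eigenvalue of the next Gramian is a continuous positive function on $\mathcal C$. So $\lambda_{\min}(Y_{V_k})$ is bounded away from zero, and $P_\infty$ has rank $r$. Therefore the spaces $\operatorname{range}V_k=\operatorname{range}P_k$ converge to $\operatorname{range}W$. The shifts, which are the eigenvalues of $A_{V_k}$, converge too. Finally $Y_W>0$, so $H_W$ is minimal. ∎

## 5. Proof of Theorem 3

Let $\Phi$ be the map $\operatorname{range}V\mapsto\operatorname{range}Z_V$ on $r$-dimensional subspaces. It is smooth near any fixed point. In orthonormal coordinates with $V=\binom I0$, write
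$$A=\begin{pmatrix}A_1&A_{21}^T\\A_{21}&A_2\end{pmatrix},\qquad B=\binom{B_1}{B_2},\qquad Y=Y_V .$$
The upper block of $R_V$ is zero, and its lower block is $A_{21}Y-B_2B_1^T$.

**Lemma 7.** *At a fixed point, $J=D\Phi$ is diagonalizable with real nonnegative eigenvalues. If $A_1$ has simple eigenvalues and $B_2$ has rank $m$, then $J$ has rank $rm$.*

*Proof.* Put $Q=Y^{-1}B_1$. Then $A_{21}=B_2Q^T$ and $A_1Y^{-1}+Y^{-1}A_1=QQ^T$, so
$$Y^{-1}=\int_0^\infty e^{-A_1t}QQ^Te^{-A_1t}\,dt. \tag{10}$$

Use the chart $V(E)=\binom IE(I+E^TE)^{-1/2}$, and put $F=B_2^TE$. To first order, $B_V$ changes by $F^T$ and $A_V$ changes by $QF+F^TQ^T$. So the first-order change $D$ of $Z_V$ satisfies
$$\mathcal SD:=AD+DA_1=\binom{-YF^TQ^T}{B_2F},$$
and the lower block of $D$ is $(JE)Y$. Define
$$K_E=-\int_0^\infty e^{-A_1t}QFYe^{-A_1t}\,dt,\qquad D_E=\binom{K_E}{EY}.$$
The upper block of $\mathcal SD_E$ vanishes. Since $\mathcal S$ is positive definite, $[E,E']=\langle D_E,\mathcal SD_{E'}\rangle_F$ is an inner product.

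The matrices $D$ and $D_{JE}$ have the same lower block. With $F'=B_2^TE'$, this gives
$$[JE,E']=\langle\mathcal SD,D_{E'}\rangle_F=-\operatorname{tr}(QFYK_{E'})+\operatorname{tr}(F'YF^T).$$
Put $h_E(t)=FYe^{-A_1t}Q$. The first term equals $\int\operatorname{tr}(h_Eh_{E'})\,dt$. By (10), the second equals $\int\operatorname{tr}(h_{E'}h_E^T)\,dt$. Hence
$$[JE,E']=\tfrac12\int_0^\infty\langle h_E+h_E^T,\;h_{E'}+h_{E'}^T\rangle_F\,dt .$$
So $J$ is self-adjoint and positive semidefinite for $[\cdot,\cdot]$.

Now let $A_1=\operatorname{diag}(\theta_i)$ with distinct $\theta_i$. Then $h_E=\sum_ie^{-\theta_it}f_iq_i^T$, where the $f_i$ are the columns of $FY$ and the $q_i^T$ are the rows of $Q$. By (10), $q_i\ne0$. Thus $JE=0$ exactly when $f_iq_i^T+q_if_i^T=0$ for all $i$, which means $B_2^TE=0$. If $B_2$ has rank $m$, these are $rm$ independent conditions. ∎

Condition (R) holds for almost every $(A,B)$. Indeed, it holds when $A$ is diagonal with distinct entries and the columns of $B$ have disjoint supports of size $r$. We assume (R) below.

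**Step 1: generically, $1$ is not an eigenvalue of $J$.** On the open set where $Y_V>0$, regard $R_V$ as a section of the tangent bundle of the Grassmannian, with parameters $(A,B)$. Varying $A_{21}$ alone changes $A_{21}Y-B_2B_1^T$ arbitrarily. By parametric transversality (Sard's theorem), for almost every $(A,B)$ all zeros of this section are nondegenerate. In particular there are at most countably many fixed points.

Let $\Delta=VY_V-Z_V$, so that $A\Delta+\Delta A_V=R_V$. Multiplying by $V^T$ gives
$$A_V(V^T\Delta)+(V^T\Delta)A_V=-V^TA(I-VV^T)\Delta .$$
Hence $\|R_V\|\le c\|\Delta\|\le c'\|(I-VV^T)Z_V\|$.

Suppose $JE=E\neq0$ at a fixed point. Then the right-hand side is $O(\epsilon^2)$ along $V(\epsilon E)$, which contradicts nondegeneracy.

**Step 2: generically, preimages of null sets are null.** Stable reachable pairs modulo similarity form a smooth manifold $\mathcal M$ of dimension $rm$, and the quotient map is a submersion [HK]. Let $\alpha$ send a pair to $\operatorname{range}Z$, and let $\beta$ send a subspace to the class of $(A_V,B_V)$. By Lemma 6, $\Psi=\beta\circ\alpha$ is a smooth self-map of $\mathcal M$. Since $\Phi=\alpha\circ\beta$, the derivatives $D\Psi$ and $J$ have the same nonzero eigenvalues at corresponding fixed points.

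The orthogonal projector onto $\Phi(\alpha(S,T))$ is a rational function of $(A,B,S,T)$, because the intermediate Galerkin pair is similar to
$$\big((Z^TZ)^{-1}Z^TAZ,\ (Z^TZ)^{-1}Z^TB\big).$$
We exhibit one point at which its derivative in $(S,T)$ has rank at least $rm$. Take $A_1$ diagonal with distinct positive entries, $B_1$ with nonzero rows, and $B_2$ of rank $m$. Set $A_{21}=B_2B_1^TY^{-1}$, and take $A_2$ large enough that $A>0$. Then $\binom I0$ is a fixed point. At $(S,T)=(A_1,B_1)$ the rank is at least $\operatorname{rank}J^2=rm$, by Lemma 7.

So some minor of order $rm$ is a nonzero rational function. By Fubini's theorem, for almost every $(A,B)$ it is nonzero for almost every $(S,T)$. Since $\Phi\circ\alpha=\alpha\circ\Psi$, the map $\Psi$ is then a local diffeomorphism outside a closed null set. Preimages of null sets under $\Psi$ are therefore null.

**Step 3: unstable fixed points attract a null set.** This is the standard saddle-avoidance argument (compare [L+]). Suppose $D\Psi$ has an eigenvalue greater than $1$ at a fixed point. By Lemma 7 and Step 1, the tangent space splits into a contracting part and a nonzero expanding part.

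Choose norms on the two parts and $\eta>0$ so that the contraction factor is at most $1-\eta$ and the expansion factor is at least $1+2\eta$. Use the maximum of the two norms. In a chart, choose a closed ball about the fixed point on which the nonlinear part of $\Psi$ is $\eta$-Lipschitz.

If two points of the ball differ by $(\delta_s,\delta_u)$ with $|\delta_s|\le|\delta_u|$, the difference of their images satisfies
$$|\delta_s^+|\le|\delta_u|,\qquad |\delta_u^+|\ge(1+\eta)|\delta_u| .$$
Iterating, two distinct points whose orbits stay in the ball cannot have the same contracting coordinate. By Fubini's theorem, the closed set of points whose orbits stay in the ball is null. The basin of the fixed point lies in the union of the iterated preimages of this set, so it is null by Step 2.

**Step 4: conclusion.** By Theorem 2(b), every orbit in $\mathcal M$ converges to a fixed point. By Lemma 7 and Steps 1 and 3, for almost every start the spectrum of $D\Psi$ at the limit lies in $[0,1)$. The convergence is then linear, and the limit attracts a neighbourhood in $\mathcal M$. So the iteration from any nearby model $G$ converges to the same $H_*$, and $(\star)$ completes the proof. ∎

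## 6. Proofs of Theorem 4 and Corollary 5

### The shift map

Restricting to the reachable subspace, we may assume that the realization of $H$ is minimal. Write $H(s)=\int(s+x)^{-1}d\mu(x)$, where $\mu$ is a positive measure on $[\lambda_-,\lambda_+]$ with more than $r$ atoms.

After one step the shifts $s_j$ are real and positive. Put $w(x)=\prod_j(x+s_j)$. By (9), the projection space is $\{p(A)w(A)^{-1}B:\deg p<r\}$. So $A_V$ is the compression of multiplication by $x$ to the polynomials of degree less than $r$ in $L^2(d\mu/w^2)$. The new shifts are therefore the zeros of the $r$-th orthogonal polynomial of $d\mu/w^2$.

Let $\omega=\sqrt{\lambda_-\lambda_+}$ and $\chi(y)=\omega(1+y)/(1-y)$. This maps $[-\gamma,\gamma]$ onto $[\lambda_-,\lambda_+]$, and
$$\chi(y)+\chi(\sigma)=\frac{2\omega(1-\sigma y)}{(1-y)(1-\sigma)},\qquad \chi(y)-\chi(\tau)=\frac{2\omega(y-\tau)}{(1-y)(1-\tau)} .$$
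Substitute $x=\chi(y)$ and $s_j=\chi(\sigma_j)$, and put $d\tilde\mu(y)=(1-y)\,d\mu(\chi(y))$. IRKA becomes a smooth map $\Gamma:\sigma\mapsto\tau$ of $(-1,1)^r$ into itself. Here $\tau_1<\dots<\tau_r$ are the zeros of the $r$-th orthogonal polynomial $q$ of
$$d\nu=d\tilde\mu/\tilde w^2,\qquad \tilde w(y)=\prod_j(1-\sigma_jy).$$

### Proof of Theorem 4(a)

Work in $L^2(\nu)$, with $\|q\|=1$. Choose $c_i>0$ so that $\ell_i=c_iq/(y-\tau_i)$ has norm one. Then $\ell_1,\dots,\ell_r,q$ are orthonormal, and $y\ell_i=\tau_i\ell_i+c_iq$. Applying $\|yp\|\le\gamma\|p\|$ to $p=\sum\eta_i\ell_i$ gives, for all real $\eta_i$,
$$\Big(\sum_ic_i\eta_i\Big)^2\le\sum_i(\gamma^2-\tau_i^2)\eta_i^2. \tag{11}$$

Differentiate the relations $\int pq\,d\nu=0$, $\deg p<r$, in a direction $\dot\sigma$. Taking $p=\ell_i$ yields
$$\dot\tau_i/c_i=2\langle\ell_i,\varphi q\rangle,\qquad \varphi(y)=\sum_j\frac{\dot\sigma_j\,y}{1-\sigma_jy}.$$
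Since $\ell_i\perp q$, we may subtract from $\varphi$ the midpoint of its range on $[-\gamma,\gamma]$. Put $\xi_i=\dot\sigma_i/c_i$ and $\xi_i^+=\dot\tau_i/c_i$. At a fixed point $\sigma=\tau$, Bessel's inequality gives
$$\|\xi^+\|_2\le\max_{[-\gamma,\gamma]}\varphi-\min_{[-\gamma,\gamma]}\varphi\le2\gamma\sum_j\frac{c_j|\xi_j|}{1-\gamma^2\tau_j^2}.$$
Apply (11) with $\eta_j=|\xi_j|/(1-\gamma^2\tau_j^2)$. Since $2\gamma^4\le1$, we have $\gamma^2-\tau_j^2\le\gamma^2(1-\gamma^2\tau_j^2)^2$. Therefore
$$\|\xi^+\|_2\le2\gamma^2\|\xi\|_2 .$$

So $D\Gamma$ has spectral radius at most $2\gamma^2<1$ at every fixed point, and every basin of attraction is open. By Theorem 2(b), these disjoint basins cover the connected set $(-1,1)^r$. Hence there is exactly one fixed point. Every orbit converges to it at the stated rate. Call its model $H_*$.

Every stable SISO model of degree at most $r$ has a stable reachable realization of order $r$: multiply numerator and denominator by a power of $s+1$, and take the companion form. By $(\star)$, $H_*$ is the unique best approximation. ∎

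The plan of deducing uniqueness from a local estimate at all stationary points follows [BW].

### Proof of Theorem 4(b)

Let $2\gamma^2>1$, and put $\sigma_*=(2-\gamma^{-2})^{1/2}\in(0,\gamma)$. Take $y_0=\gamma$, $y_1=-\gamma$, and distinct points $y_2,\dots,y_r$ in $(-\gamma,\gamma)\setminus\{\pm\sigma_*\}$. Let $\Omega(y)=\prod_{i=0}^r(y-y_i)$. For parameters $\rho_i>0$, give $\tilde\mu$ the mass $1/(\rho_i\Omega'(y_i)^2)$ at $y_i$. Then, up to scaling,
$$q(y)=\sum_{i=0}^r\rho_i\,\tilde w(y_i)^2\prod_{l\ne i}(y-y_l). \tag{12}$$
Indeed, this polynomial satisfies $\int pq\,d\nu=\sum_ip(y_i)/\Omega'(y_i)=0$ for $\deg p<r$.

Choose
$$\rho_0=\prod_{i\ge2}(1-\gamma y_i)^{-2},\qquad \rho_1=\prod_{i\ge2}(1+\gamma y_i)^{-2}.$$
Formula (12) extends $\Gamma$ smoothly to $\rho_2=\dots=\rho_r=0$, wherever the zeros are simple. For these parameter values, $r-1$ of the zeros equal $y_2,\dots,y_r$, whatever the input. If the input is $y_2,\dots,y_r,\sigma$, the remaining zero is
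$$\tau=\frac{2\gamma^2\sigma}{1+\gamma^2\sigma^2}.$$
This scalar map fixes $\pm\sigma_*$, with derivative $\gamma^{-2}-1\in(0,1)$. The other eigenvalues of $D\Gamma$ are zero. By the implicit function theorem, both attracting fixed points persist for small positive $\rho_2,\dots,\rho_r$. They give two distinct stationary models $G_1,G_2$ of degree $r$.

If their errors are equal, choose $x\in(\lambda_-,\lambda_+)$ with $G_1(x)\ne G_2(x)$, and add $\epsilon/(s+x)$ to $H$. Both fixed points persist and move smoothly. By stationarity, the derivative of the $i$-th squared error at $\epsilon=0$ is $2(H-G_i)(x)$. So the errors differ for small $\epsilon>0$. The basin of the worse fixed point is the required open set. ∎

### Proof of Corollary 5

The Cayley isometry between the two Hardy spaces preserves the degree of strictly proper rational functions. It sends $1/(z-y)$ to $\sqrt{2\omega}\,/\big((1-y)(s+\chi(y))\big)$. So it suffices to treat $H=\int(s+x)^{-1}d\mu(x)$, where $\mu$ is now any finite positive measure on $[\lambda_-,\lambda_+]$ with more than $r$ support points. For real $F\in\mathcal H_2$ we have $\langle H,F\rangle=\int F\,d\mu$.

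A function $G$ of exact degree $r$ with denominator $w$ is stationary exactly when $H-G$ is orthogonal to the tangent space $\{u/w^2:\deg u<2r\}$. This prescribes finitely many integrals of continuous functions against $\mu$.

Suppose there are two stationary points. By Carathéodory's theorem, some finitely supported positive measure on the same interval has the same prescribed integrals for both, and the same moments up to order $2r$. The moments force it to have more than $r$ atoms. So we may assume that $H$ is as in Theorem 4(a).

Take $u(s)=p(s)w(-s)$ with $\deg p<r$. Cauchy's theorem gives $\langle G,u/w^2\rangle=0$, and hence
$$\int p(x)\,w(-x)\,w(x)^{-2}\,d\mu(x)=0 .$$
Thus $w(-x)$ is the $r$-th orthogonal polynomial of $d\mu/w^2$, and its zeros form a fixed point of the shift map. That fixed point is unique, so the two stationary points have the same denominator $w$. Both equal the orthogonal projection of $H$ onto $\{p/w:\deg p<r\}$, so they coincide. Sharpness follows from the construction in Theorem 4(b). ∎
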